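\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}

\title{On the Minimax Estimation of the Missing Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We wish to estimate the total probability of the symbols that are absent from a sample of size $n$. Acharya, Bao, Kang and Sun (ISIT, 2018) placed the minimax mean squared error asymptotically between $0.570/n$ and $0.608/n$. We close this gap and find the next term: the minimax risk is $v/n-w/n^{4/3}+o(n^{-4/3})$, with explicit constants $v\approx0.6080$ and $w\approx0.8974$. Thus the Good--Turing estimator is minimax to first order but not to second order. We also prove that it is locally minimax and that it has the optimal moderate deviation exponent.
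\end{abstract}

\section{Introduction}

The inequality of Kearns and Saul \cite{KS} says that a Bernoulli variable $\xi$ with mean $q$ satisfies
\begin{equation}\label{eq:ks}
\E e^{t(\xi-q)}\le\exp\left(\frac{1-2q}{4\log((1-q)/q)}\,t^2\right),\qquad t\in\R .
\end{equation}
The coefficient of $t^2$ never exceeds Hoeffding's $1/8$, and it decays like $1/(4\log(1/q))$ as $q\to0$. Berend and Kontorovich \cite{BK} gave a complete proof of (\ref{eq:ks}) and used it to simplify and sharpen the bounds of \cite{MS,MO} for the missing mass.

To define this quantity, draw $X_1,\dots,X_n$ independently from a distribution $p=(p_j)$ on $\N$, and let $N_j$ count the occurrences of the symbol $j$. The \emph{missing mass} is
\[
U_n=\sum_{j}p_j\ind{N_j=0}.
\]
The method of \cite{BK} is to bound the logarithmic moment generating function of the $j$th term by a multiple of $p_j$. Since the $p_j$ sum to one, the distribution drops out, leaving
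\begin{equation}\label{eq:bk}
\E e^{\lambda(U_n-\E U_n)}\le e^{\lambda^2/(4n)},\qquad\lambda\in\R .
\end{equation}

In applications $p$ is unknown, and $U_n$ must be estimated from the sample. Let $\Phi_r$ be the number of symbols seen exactly $r$ times. The Good--Turing estimator \cite{Good} is $G=\Phi_1/n$. Its mean squared error is $O(1/n)$, essentially by Robbins \cite{Robbins}. The natural benchmark for it is the minimax risk
\[
R_n=\inf_{\hat U}\sup_p\E(\hat U-U_n)^2,
\]
where $\hat U$ ranges over all functions of the sample. Rajaraman, Thangaraj and Suresh \cite{RTS} showed that $nR_n$ lies asymptotically between $0.25$ and $0.6179$. Acharya, Bao, Kang and Sun \cite{ABKS} narrowed this to
\begin{equation}\label{eq:gap}
0.570\ldots+o(1)\le nR_n\le0.608\ldots+o(1).
\end{equation}
Their lower bound is the exact minimax constant for uniform distributions, and their upper bound is the exact worst-case constant for $G$. Later work has optimized linear combinations of the $\Phi_r$ \cite{PainskyJASA} and obtained rates for Markov samples \cite{PMT,Skorski}. To our knowledge the gap in (\ref{eq:gap}) has remained open, and with it the question of whether $G$ is asymptotically minimax. Deviation bounds for $G-U_n$ appear in \cite{MS,BBO,PainskyJMLR}, but we know of none that has been matched by a lower bound with the same constant.

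We settle these questions. For the deviation bound, we carry the symbol-by-symbol method over from $U_n$ to the error $G-U_n$. After a suitable linear term in $N_j$ is subtracted, the contribution of the symbol $j$ is again at most a multiple of $p_j$, and the multiple turns out to be sharp. Our lower bounds come from an exact identity. It expresses the Good--Turing error as a derivative with respect to the amount of \emph{dust}, that is, of mass spread over symbols too rare to be seen twice. The missing mass enters this identity as a random weight, and (\ref{eq:bk}) lets us treat the weight as a constant, even on exponentially rare events.

Several ingredients are classical. Dust comes from Kingman's theory of random partitions \cite{Kingman}. The step from the identity to a Bayes bound is the van Trees argument \cite{GL}. The link between second-order minimax risks and principal eigenvalues is due to Levit \cite{Levit} and Bickel \cite{Bickel}. The closest first-order precedent we know is Zhang's proof that Robbins-type estimators are efficient in mixture models \cite{Zhang}.

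\section{Main results}

Let $a\approx0.42630$ be the solution of $a=e^{-2a}$, and let $-\zeta\approx-2.33811$ be the largest zero of the Airy function $\Ai$. Put
\[
b=3a-1,\qquad v=a+a^2\approx0.6080,\qquad w=\zeta\,(2ab)^{2/3}\approx0.8974 .
\]

\begin{theorem}\label{thm:minimax}
As $n\to\infty$,
\[
R_n=\frac{v}{n}-\frac{w}{n^{4/3}}+o(n^{-4/3}).
\]
\end{theorem}

The worst-case risk of $G$ is $v/n+O(n^{-2})$; see Lemma \ref{lem:second}. So the upper bound in (\ref{eq:gap}) is the true constant, but $G$ misses the second term. That term is approached by the estimators
\begin{equation}\label{eq:est}
\hat U_g=G+n^{-2/3}g(n^{1/3}T),\qquad T=a-\frac{(1-2a)\Phi_1+2\Phi_2}{n},
\end{equation}
where $g$ is built from the logarithmic derivative of $\Ai$. The hardest distributions are uniform on about $n/(2a)$ symbols, with an added amount of dust of order $n^{-1/3}$.

The first-order optimality of $G$ is not confined to the worst case. Call an estimator \emph{symmetric} if it is unchanged when the symbols are renamed.

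\begin{theorem}\label{thm:local}
There is an absolute constant $C$ such that, for every $n$, every $0<\eta\le1/2$, every finitely supported $p$ and every symmetric estimator $\hat U$,
\[
\sup_{q:\ d_{\rm TV}(p,q)\le\eta}\E_q(\hat U-U_n)^2\ \ge\ \E_p(G-U_n)^2-C\left(\frac\eta n+\frac1{n^2\eta^2}\right).
\]
\end{theorem}

For $\eta=n^{-1/3}$ the error term is $O(n^{-4/3})$. We also determine the optimal tail behaviour.

\begin{theorem}\label{thm:tail}
Suppose that $\eps=\eps_n\to0$ and $n\eps^2\to\infty$. Then both
\[
\inf_{\hat U}\sup_p\P(|\hat U-U_n|>\eps)\qquad\text{and}\qquad\sup_p\P(|G-U_n|>\eps)
\]
are equal to $\exp\bigl(-(1+o(1))\,n\eps^2/(2v)\bigr)$.
\end{theorem}

In particular, if $\delta\to0$ and $\log(1/\delta)=o(n)$, the shortest fixed-width interval that covers $U_n$ with probability $1-\delta$ for every $p$ has half-width $(1+o(1))\sqrt{2v\log(1/\delta)/n}$.

\section{Proofs}

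We write $U=U_n$ and $W=G-U$. We put $x_j=np_j$ and $\av{f}=\sum_jp_jf(x_j)$. All error terms are uniform in $p$, and we may assume that $n$ is large. We shall often use the elementary fact that, for fixed integers $r,m\ge0$,
\begin{equation}\label{eq:poisson}
(nq)^r(1-q)^{n-m}=(nq)^re^{-nq}+O(1/n)\qquad\text{uniformly in }q\in[0,1].
\end{equation}
By Jensen's inequality, an event $E$ with $\P(E)\ge e^{-s}$ and a bounded variable $Z$ satisfy
\begin{equation}\label{eq:jensen}
\E[Z\mid E]\le s+\log\E e^Z .
\end{equation}

We begin by recalling the argument of \cite{BK}, with the consequences that we need.

\begin{lemma}\label{lem:conc}
Inequality (\ref{eq:bk}) holds. Hence $\Var U\le1/(2n)$, and $|\E[U\mid E]-\E U|\le\sqrt{s/n}$ whenever $\P(E)\ge e^{-s}$.
\end{lemma}

\begin{proof}
The indicators $\ind{N_j=0}$ are negatively associated \cite{DR}, so the left side of (\ref{eq:bk}) is at most the product of the individual exponential moments. It is shown in \cite{BK} that $(1-2q)/\log((1-q)/q)\le1/\log(1/q)$ for $0<q<1$. By (\ref{eq:ks}) with $q=(1-p_j)^n\le e^{-np_j}$, the $j$th factor is at most $\exp(p_j\lambda^2/(4n))$. This gives (\ref{eq:bk}). For the remaining claims, let $\lambda\to0$, and apply (\ref{eq:jensen}) with $Z=\pm2\sqrt{ns}\,(U-\E U)$.
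\end{proof}

Our constants enter through the function
\[
u(x)=a-(1-2a+x)e^{-x}=a\bigl(1-(1+x-2a)e^{-(x-2a)}\bigr),\qquad x\ge0 .
\]
We have $u(0)=b$. The second expression shows that $u\ge0$, and that $u(x)$ lies between two positive constant multiples of $\min\{1,(x-2a)^2\}$. The first formula for $n\E W^2$ below goes back to \cite{RTS}.

\begin{lemma}\label{lem:second}
We have $\E U=\av{e^{-x}}+O(1/n)$ and
\begin{align*}
n\,\E W^2&=\av{(1+x)e^{-x}}-\av{e^{-x}}^2+O(1/n)\\
&=v-\av{u}-(\av{e^{-x}}-a)^2+O(1/n).
\end{align*}
Consequently $\sup_p\E W^2=v/n+O(n^{-2})$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eq:poisson}). Write $W=\sum_jW_j$ with $W_j=n^{-1}\ind{N_j=1}-p_j\ind{N_j=0}$. Direct computation gives
\begin{align*}
n\,\E W_j^2&=p_j(1-p_j)^{n-1}+np_j^2(1-p_j)^n,\\
n\,\E W_iW_j&=p_ip_j(1-p_i-p_j)^{n-2}\bigl(n(p_i+p_j)^2-1\bigr),\qquad i\ne j .
\end{align*}
Sum these, using (\ref{eq:poisson}) and $\sum_jp_j^2e^{-2x_j}=O(1/n)$, to obtain the first formula. The second is a rearrangement of the first. The uniform distribution on $\lceil n/(2a)\rceil$ symbols attains $v+O(1/n)$.
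\end{proof}

The next lemma is the analogue of (\ref{eq:bk}) for the Good--Turing error.

\begin{lemma}\label{lem:mgf}
There is an absolute constant $C$ such that, for $|t|\le1/4$,
\[
\log\E e^{ntW}\le\frac{nvt^2}{2}+Cn|t|^3+2|t|\sqrt n+C .
\]
\end{lemma}

\begin{proof}
Extend the sample to an infinite sequence, and let $\nu$ be an independent Poisson variable with mean $n$. The counts $N_j'$ among the first $\nu$ draws are independent Poisson variables with means $x_j$. Put
\[
Y_j=\ind{N_j'=1}-x_j\ind{N_j'=0}-a(N_j'-x_j),\qquad Y=\sum_jY_j .
\]
For $x=x_j>0$ and $y=xe^{-at}$, summing over the values of $N_j'$ gives
\[
\E e^{tY_j}=e^{x(e^{-at}-1+at)}\Bigl(1+e^{-y}\bigl(e^{-tx}-1+y(e^t-1)\bigr)\Bigr).
\]
Therefore
\[
\frac1x\log\E e^{tY_j}\le e^{-at}-1+at+e^{-y}\left[\frac{e^{-tx}-1}{x}+e^{-at}(e^t-1)\right].
\]
The bracket equals $\frac12t^2(1-2a+x)+O(|t|^3(1+x^2)e^{x/4})$. Since $y\ge3x/4$, we have $e^{-y}\le e^{-3x/4}$ and $e^{-y}=e^{-x}+O(|t|xe^{-3x/4})$. So the right side is, uniformly in $x$,
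\[
\tfrac12t^2\bigl(a^2+(1-2a+x)e^{-x}\bigr)+O(|t|^3)=\tfrac12t^2(v-u(x))+O(|t|^3).
\]
As $u\ge0$ and $\sum_jx_j=n$, we conclude that $\log\E e^{tY}\le nvt^2/2+O(n|t|^3)$.

It remains to return to a sample of size $n$. An extra draw changes $\Phi_1$ by at most one and cannot increase the missing mass. Hence $Y\ge nW-2\sqrt n$ when $n\le\nu\le n+\sqrt n$, and $Y\le nW+2\sqrt n$ when $n-\sqrt n\le\nu\le n$. Both events are independent of $W$ and have probability at least some absolute $c>0$. Using the first for $t\ge0$ and the second for $t<0$, we get $\E e^{tY}\ge c\,e^{-2|t|\sqrt n}\,\E e^{ntW}$.
\end{proof}

We turn to the model behind the lower bounds. Let $\Pi$ be the partition of $\{1,\dots,n\}$ in which $i$ and $i'$ share a block when $X_i=X_{i'}$. A symmetric estimator is a function of $\Pi$. Fix a finitely supported $p$ and $\theta\in[0,1/2]$. Under $\P_\theta$, each draw independently comes from $p$ with probability $1-\theta$, and is otherwise a dust symbol that never recurs. In this model
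\[
U=\theta+(1-\theta)\sum_jp_j\ind{N_j=0},\qquad
\av f=\theta f(0)+(1-\theta)\sum_jp_jf((1-\theta)np_j).
\]

Spreading the mass $\theta$ evenly over $D\ge n$ new symbols gives an ordinary distribution $p^{\theta,D}$, at total variation distance $\theta$ from $p$. The two models can be coupled so that, with probability at least $1-n^2/D$, they have the same $\Pi$ and their missing masses differ by at most $n/D$. Letting $D\to\infty$ shows that Lemmas \ref{lem:conc}--\ref{lem:mgf} also hold under $\P_\theta$.

This coupling also reduces the minimax lower bounds to the dust model. Let $\hat U$ be any estimator; clipping it to $[0,1]$ only reduces its error. Apply it to a sample from $p^{\theta,D}$ after a uniformly random permutation of the finite alphabet. Given the permutation, the relabelled sample comes from an ordinary distribution and has the same missing mass. Given the original sample, the law of the relabelled one depends only on $\Pi$. The result is therefore an estimator $\hat U'(\Pi,\omega)$, where $\omega$ is independent auxiliary randomness, and $\hat U'$ does not depend on $\theta$. Its error is distributed as a mixture of errors of $\hat U$. Since $D$ is arbitrary, \emph{it suffices to prove lower bounds under $\P_\theta$, uniformly over all $[0,1]$-valued estimators of the form $\hat U(\Pi,\omega)$.}

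The main step is the following identity, in which $\tilde G=(\Phi_1+1)/(n+1)$. Note that $|\tilde G-G|\le1/n$.

\begin{lemma}\label{lem:identity}
For every bounded $f=f(\Pi,\omega)$,
\[
(n+1)\,\E_\theta[(\tilde G-U)f]=(1-\theta)\,\frac{d}{d\theta}\E_\theta[Uf].
\]
\end{lemma}

\begin{proof}
By linearity and averaging over $\omega$, we may take $f=\ind{\Pi=\pi}$. For a partition $\sigma$ of $\{1,\dots,m\}$, let $P_\theta(\sigma)$ be the probability that $m$ draws induce $\sigma$. It depends only on the block sizes. Suppose that $\sigma$ has $s$ singletons, and let $\sigma^{-d}$ be obtained by deleting $d$ of them. Only singletons can be dust. So, with $r=\theta/(1-\theta)$,
\[
P_\theta(\sigma)=(1-\theta)^mZ_r(\sigma),\qquad Z_r(\sigma)=\sum_{d=0}^s\binom sd r^dP_0(\sigma^{-d}),
\]
and $\partial_rZ_r(\sigma)=sZ_r(\sigma^{-1})$ when $s\ge1$.

Let $\pi^+$ be $\pi$ with the singleton $\{n+1\}$ added. Since $U$ is the conditional probability that the next draw is new, $\E_\theta[Uf]=P_\theta(\pi^+)$. Also $\partial_rZ_r(\pi^+)=(\Phi_1+1)Z_r(\pi)$, where $\Phi_1$ is the number of singletons of $\pi$. Using $dr/d\theta=(1-\theta)^{-2}$, we obtain
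\[
(1-\theta)\frac d{d\theta}P_\theta(\pi^+)=(\Phi_1+1)P_\theta(\pi)-(n+1)P_\theta(\pi^+),
\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem:bayes}
Let $0<\eta\le1/2$. Let $\phi\in C^1[0,\eta]$ vanish at both endpoints, with $\int\phi^2=1$. Every bounded $\hat U(\Pi,\omega)$ satisfies
\begin{multline*}
\int\E_\theta(\hat U-U)^2\,\phi^2\,d\theta\ \ge\ \int\E_\theta[W^2]\,\phi^2\,d\theta\\
-\frac1{n^2}\int\bigl(2(1-\theta)\phi'-\phi\bigr)^2\,\E_\theta[U^2]\,d\theta-O(n^{-3/2}),
\end{multline*}
with an absolute implied constant.
\end{lemma}

\begin{proof}
Put $h=\hat U-\tilde G$ and $\chi=(2(1-\theta)\phi'-\phi)/(n+1)$. By Lemma \ref{lem:identity} and integration by parts,
\[
\int\E_\theta[(\tilde G-U)h]\,\phi^2\,d\theta=-\int\E_\theta[Uh]\,\phi\chi\,d\theta .
\]
Expand $(\hat U-U)^2=(\tilde G-U+h)^2$ and use $\phi^2h^2-2\phi h\chi U\ge-\chi^2U^2$. Finally, $\E_\theta(\tilde G-U)^2=\E_\theta W^2+O(n^{-3/2})$, because $|\tilde G-G|\le1/n$ and $\E_\theta W^2=O(1/n)$.
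\end{proof}

Our last lemma bounds the risk of the estimators (\ref{eq:est}).

\begin{lemma}\label{lem:upper}
Let $g\in C^2(\R)$ have compact support, and put $\tau=n^{1/3}\av u\ge0$. Then
\[
\E(\hat U_g-U)^2\le\frac vn+\frac{g(\tau)^2+2ab\,g'(\tau)-\tau}{n^{4/3}}+O(n^{-3/2}),
\]
where the implied constant depends only on $g$.
\end{lemma}

\begin{proof}
Let $h(t)=n^{-2/3}g(n^{1/3}t)$. Then $h$, $h'$ and $h''$ are $O(n^{-2/3})$, $O(n^{-1/3})$ and $O(1)$, respectively. The risk equals
\[
\E W^2+\E h(T)^2+2\E[Wh(T)].
\]
By Lemma \ref{lem:second}, the first term is at most $v/n-\tau n^{-4/3}+O(n^{-2})$.

By (\ref{eq:poisson}), $\E T=\av u+O(1/n)$. Changing one draw changes $T$ by $O(1/n)$, so $\Var T=O(1/n)$ by the Efron--Stein inequality. Thus $\E|T-\av u|=O(n^{-1/2})$, and the second term is $n^{-4/3}g(\tau)^2+O(n^{-3/2})$.

For the third term, let $N_j^-$ be the counts among the first $n-1$ draws, and put $m_r=\sum_jp_j\ind{N_j^-=r}$. Let $T^-$ be the expression for $T$ computed from these counts, still with denominator $n$. If $J=N^-_{X_n}$, then $T=T^--c_J/n$, where
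\[
c_0=1-2a,\qquad c_1=1+2a,\qquad c_2=-2,\qquad c_r=0\quad(r\ge3).
\]
By exchangeability,
\[
\E[Gh(T)]=\E[\ind{J=0}h(T)]=\E[m_0h(T^--c_0/n)].
\]
Also $m_0-U$ is nonnegative and has mean $\sum_jp_j^2(1-p_j)^{n-1}\le1/n$. Hence
\[
\E[Uh(T)]=\E[m_0h(T^--c_J/n)]+O(n^{-5/3}).
\]
Subtracting and applying Taylor's formula, we find
\[
\E[Wh(T)]=\frac1n\E[m_0B\,h'(T^-)]+O(n^{-5/3}),\qquad B=c_0m_0+c_1m_1+c_2m_2-c_0 .
\]
The variable $B$ is bounded, and $m_0$ is the missing mass of $n-1$ draws. We may therefore replace $T^-$ by $\av u$, and then $m_0$ by its mean using Lemma \ref{lem:conc}. This yields
\[
\E[Wh(T)]=n^{-4/3}g'(\tau)\,\E m_0\,\E B+O(n^{-3/2}).
\]

If $g'(\tau)\ne0$, then $\av u=O(n^{-1/3})$. For $r\le2$ we have $|x^re^{-x}-a(2a)^r|=O(\sqrt{u(x)})$. So (\ref{eq:poisson}) and the Cauchy--Schwarz inequality give $\E m_r=a(2a)^r/r!+O(n^{-1/6})$. Up to an error $O(n^{-1/6})$, then, $\E m_0=a$ and
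\[
\E B=(1-2a)(a-1)+2a^2(1+2a)-4a^3=b .
\]
Adding the three terms completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
\emph{Upper bound.} Fix $0<w'<w$ and put $\ell=(2ab)^{2/3}$, so that $w=\ell\zeta$. The function $A(\tau)=\Ai((\tau-w')/\ell)$ is positive on a neighbourhood of $[0,\infty)$, and it satisfies $4a^2b^2A''=(\tau-w')A$. Hence $g_0=2abA'/A$ obeys
\[
g_0^2+2ab\,g_0'=\tau-w'.
\]
The standard asymptotics of $\Ai$ give $g_0(\tau)=O(\sqrt\tau)$ as $\tau\to\infty$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $\Lambda$, set $g(\tau)=\chi(\tau/\Lambda)g_0(\tau)$ for $\tau\ge0$, and extend $g$ smoothly to $\R$ with compact support. Since $\chi^2\le\chi$, for all $\tau\ge0$ we have
\[
g^2+2ab\,g'\le\chi(\tau/\Lambda)(\tau-w')+O(\Lambda^{-1/2})\le\tau-w'+O(\Lambda^{-1/2}).
\]
By Lemma \ref{lem:upper}, $\limsup n^{4/3}(R_n-v/n)\le-w'+O(\Lambda^{-1/2})$. Now let $\Lambda\to\infty$ and then $w'\to w$.

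\emph{Lower bound.} Let $p$ be uniform on $k=\lceil n/(2a)\rceil$ symbols, and consider $\P_\theta$ with $\theta=O(n^{-1/3})$. Then $(1-\theta)n/k=2a+O(n^{-1/3})$, so
\[
\av u=b\theta+O(n^{-2/3}),\qquad\av{e^{-x}}=a+O(n^{-1/3}).
\]
Lemmas \ref{lem:conc} and \ref{lem:second} give
\[
n\,\E_\theta W^2=v-b\theta+O(n^{-2/3}),\qquad\E_\theta U^2=a^2+O(n^{-1/3}).
\]
Fix $\psi\in C^1[0,\Lambda]$, vanishing at both endpoints, with $\int\psi^2=1$. Lemma \ref{lem:bayes} with $\phi(\theta)=n^{1/6}\psi(n^{1/3}\theta)$ shows that
\begin{equation}\label{eq:rayleigh}
\liminf n^{4/3}(R_n-v/n)\ge-\int\bigl(4a^2\psi'(s)^2+bs\,\psi(s)^2\bigr)\,ds .
\end{equation}
The function $\psi_0(s)=\Ai\bigl((b/(4a^2))^{1/3}s-\zeta\bigr)$ vanishes at $0$, decays faster than exponentially together with its derivative, and solves $-4a^2\psi_0''+bs\psi_0=w\psi_0$. Integration by parts gives
\[
\int_0^\infty(4a^2\psi_0'^2+bs\psi_0^2)\,ds=w\int_0^\infty\psi_0^2\,ds .
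\]
Taking normalized smooth truncations of $\psi_0$ brings the right side of (\ref{eq:rayleigh}) arbitrarily close to $-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For $f(x)=e^{-x}$ and $f(x)=(1+x)e^{-x}$, both $f$ and $xf'(x)$ are bounded. So $\av f$ changes by $O(\theta)$ when we pass from $\P_0$ to $\P_\theta$. By Lemma \ref{lem:second},
\[
\E_\theta W^2\ge\E_pW^2-O(\eta/n+n^{-2}),\qquad0\le\theta\le\eta .
\]
Apply Lemma \ref{lem:bayes} with $\phi(\theta)=\eta^{-1/2}\psi(\theta/\eta)$, where $\psi(s)=\sqrt{30}\,s(1-s)$. Since $U\le1$, the second term on its right side is $O(n^{-2}\eta^{-2})$. The remaining errors are absorbed, because $\eta/n+n^{-2}\eta^{-2}\ge n^{-4/3}$. Finally, replace $\P_\theta$ by $p^{\theta,D}$, which lies within distance $\eta$ of $p$, and let $D\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Markov's inequality and Lemma \ref{lem:mgf} with $t=\pm\eps/v$ give the upper bound for $G$. It remains to prove the lower bound for an arbitrary $\hat U(\Pi,\omega)$. Let $p$ be uniform on $k=\lceil n/(2a)\rceil\ge n$ symbols. Fix $0<\gamma<1$, put $\Delta=(1+\gamma)\eps/(1+a)$, and consider $\theta\in[\Delta,3\Delta]$. All $o(\cdot)$ terms below are uniform in $\theta$ and $\hat U$.

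We first find an event on which $\hat U$ errs. Let $K$ be the number of blocks of $\Pi$ and $d$ the number of dust draws. Then
\[
U=1-(1-\theta)(K-d)/k .
\]
Put $\bar K=\E_{2\Delta}K=(1-a+o(1))k$ and $\mu(\theta)=1-(1-\theta)(\bar K-n\theta)/k$. Since $n/k\to2a$, we have $\mu'(\theta)=1+a+o(1)$. By the Efron--Stein inequality, $\Var K\le n/2$. So one of the two events
\[
E^\pm=\bigl\{|K-\bar K|\le\sqrt n,\ \ \pm(\hat U-\mu(2\Delta))\ge0\bigr\}
\]
has $\P_{2\Delta}$-probability at least $1/4$. Call it $E$. Put $\theta_1=\Delta$ if $E=E^+$, and $\theta_1=3\Delta$ otherwise.

Work under $\P_{\theta_1}$. If $E$ occurs and $|d-n\theta_1|\le\gamma n\Delta/4$, then $|U-\mu(\theta_1)|\le\gamma\eps/2+o(\eps)$. On the other hand, $|\mu(2\Delta)-\mu(\theta_1)|=(1+\gamma+o(1))\eps$, and $\mu(2\Delta)$ lies between $\mu(\theta_1)$ and $\hat U$. Chernoff's bound for the binomial variable $d$ now gives, for large $n$ and an absolute $c>0$,
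\begin{equation}\label{eq:err}
\P_{\theta_1}\bigl(|\hat U-U|>(1+\gamma/4)\eps\bigr)\ge\P_{\theta_1}(E)-2e^{-c\gamma^2n\eps}.
\end{equation}

Next we bound $\P_{\theta_1}(E)$ from below. Define
\[
\rho(\theta)=-\log\E_\theta[U\mathbf 1_E],\qquad y(\theta)=\sqrt{2v\rho(\theta)/n+\gamma^2\eps^2}.
\]
These are finite and smooth, since $U\ge\theta>0$ and the support of $\Pi$ does not depend on $\theta>0$. As $U\le1$,
\begin{equation}\label{eq:py}
\P_\theta(E)\ge e^{-\rho(\theta)}\ge e^{-ny(\theta)^2/(2v)} .
\end{equation}
Lemma \ref{lem:identity} with $f=\mathbf 1_E$ says that
\[
|\rho'(\theta)|=\frac{n+1}{1-\theta}\cdot\frac{|\E_\theta[\tilde G-U\mid E]|}{\E_\theta[U\mid E]} .
\]
Suppose that $y=y(\theta)\le4\eps$; recall that $y\ge\gamma\eps$. By (\ref{eq:py}) and Lemma \ref{lem:conc}, the conditional mean in the denominator is $a+o(1)$. By (\ref{eq:jensen}), (\ref{eq:py}) and Lemma \ref{lem:mgf} with $t=\pm y/v$,
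\[
|\E_\theta[W\mid E]|\le\frac y2+\frac y2+O\Bigl(y^2+\frac1{\sqrt n}+\frac1{ny}\Bigr)=(1+o(1))y .
\]
Thus $|\rho'|\le(1+o(1))ny/a$, and so
\[
|y'|=\frac{v|\rho'|}{ny}\le\frac va+o(1)=1+a+o(1)\qquad\text{wherever }y\le4\eps .
\]
At $\theta=2\Delta$ we have $\P_\theta(E)\ge1/4$, so Lemma \ref{lem:conc} gives $\rho=O(1)$ and $y=(\gamma+o(1))\eps$. By continuity, $y\le(1+2\gamma+o(1))\eps<4\eps$ on all of $[\Delta,3\Delta]$. Hence (\ref{eq:py}) yields
\[
\P_{\theta_1}(E)\ge\exp\bigl(-(1+2\gamma+o(1))^2n\eps^2/(2v)\bigr).
\]
Since $\eps\to0$, the last term in (\ref{eq:err}) is negligible in comparison. The margin $\gamma\eps/4$ in (\ref{eq:err}) absorbs the passage from $\P_{\theta_1}$ to $p^{\theta_1,D}$ for large $D$. Letting $\gamma\to0$ completes the proof.
\end{proof}

\end{document}
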